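\documentclass[a4paper,12pt,reqno]{amsart}
\title{The entropy of a tournament of random dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
An $n$-\emph{sided die} has $n$ faces taken from $\{1,\dots,n\}$ with average $(n+1)/2$, and one die \emph{beats} another if it is the more likely to show the higher number. It is known that the results among three random dice are almost independent, and that the results among four are not. We determine up to a constant factor how much randomness the results contain, for any number of dice and any schedule of matches: if die $v$ plays $d_v$ matches, then their entropy is of order $\sum_v\min(d_v^{2/3},n)$. In particular, for $k\leq n^{3/2}$ the tournament on $k$ dice is spread over $\exp(\Theta(k^{5/3}))$ outcomes, rather than the $2^{\binom k2}$ suggested by a conjecture of Conrey, Gabbard, Grant, Liu and Morrison. We also show that, for $k$ up to order $n^{3/2}$, the best prediction of one result from all the others is wrong with probability of order $k^{-1/3}$, and that $n^{3/2}$ is the threshold for the number of random opponents needed to identify a die from its results.
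\end{abstract}
\maketitle

\section{Introduction}

Efron's dice show that ``usually rolls a higher number than'' is not a transitive relation. Conrey, Gabbard, Grant, Liu and Morrison \cite{CGG} asked whether such behaviour is exceptional or typical, and their experiments suggested something much stronger than a failure of transitivity: the results of matches between random dice looked like independent tosses of a coin.

To make this precise, write $[n]$ for $\{1,\dots,n\}$ and define an $n$-\emph{sided die} to be a sequence of $n$ elements of $[n]$ with sum $n(n+1)/2$. In the \emph{balanced sequences model} all such sequences are equally likely, and in the \emph{multiset model} all the non-decreasing ones are. We shall regard two dice as the same if they differ only in the order of their faces. A die $B$ \emph{beats} a die $A$ if, among the $n^2$ ways of choosing a face from each, $B$ has the larger face more often than $A$ does. The \emph{result} $R(A,B)$ is $1$ if $B$ beats $A$, is $-1$ if $A$ beats $B$, and is $0$ otherwise.

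The conjecture made in \cite{CGG}, for the multiset model, was that for fixed $k$ and large $n$ all $2^{\binom k2}$ tournaments on $k$ random dice are about equally likely. Polymath \cite{Pol} proved this for $k=3$ in the balanced sequences model. Cornacchia and H\k{a}z{\l}a \cite{CH} showed that it fails for $k=4$ in a continuous version of that model. Sah and Sawhney \cite{SS} then found, for each fixed $k$, the limiting distribution as $n\to\infty$ in both models. They deduced that the conjecture is true for $k=3$ and false for $k\geq4$. They also proved that under the limiting distribution the tournament lies with probability $1-\e$ in a set of size $2^{\e k^2}$, for a value of $k$ that is polynomial in $1/\e$.

This leaves open the question behind the conjecture: how random \emph{are} the results? As far as we know, the correct exponent of $k$ has not been found even in the limit $n\to\infty$, and the case where $k$ grows with $n$ has not been treated. Our main theorem answers the question up to a constant factor, and it does not require every pair of dice to meet. Let $H$ denote Shannon entropy (with natural logarithms), and set
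\[f(d)=\min(d^{2/3},n).\]
All our theorems hold in both models, for all $n$ larger than an absolute constant, and the letters $c$ and $C$ in their statements denote positive absolute constants.

\begin{theorem}\label{schedule}
Let $G$ be a finite graph, let $d_v$ be the degree of the vertex $v$, and place independent random $n$-sided dice $A_v$ at the vertices. Let $R_G$ be the list of the results $R(A_u,A_v)$ for the edges $uv$ of $G$. Then
\[c\sum_vf(d_v)\leq H(R_G)\leq C\sum_vf(d_v).\]
\end{theorem}

For example, if $G$ is $d$-regular with $d\leq n^{3/2}$, then the entropy per match is of order $d^{-1/3}$. This is so however large the girth of $G$ may be, although the results along a fixed tree are asymptotically independent fair coins \cite{SS}.

Write $T_k$ for the table of all results among $k$ independent random dice $A_1,\dots,A_k$. The next theorem is what we propose in place of the conjecture of \cite{CGG}.

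\begin{theorem}\label{tournament}
With probability $1-o(1)$ as $k,n\to\infty$, the table $T_k$ that occurs is one whose probability lies between $\exp(-Ckf(k))$ and $\exp(-ckf(k))$. If moreover $k/n^{3/2}\to\infty$, then $H(T_k)=(h+o(1))kn$, where $h=\log4$ in the multiset model and $h=1+e^{-1}\sum_r\log(r!)/r!=1.304\ldots$ in the balanced sequences model.
\end{theorem}

Polymath's theorem says that with three dice, two of the results are of almost no help in guessing the third. We can now say how much help the other results are when there are more dice.

\begin{theorem}\label{prediction}
Let $2\leq k\leq cn^{3/2}$. The smallest possible probability of error in guessing $R(A_1,A_2)$ from all the other results in $T_k$ lies between $ck^{-1/3}$ and $Ck^{-1/3}$. There is an explicit randomized rule, which computes $O(k^2)$ exponentials of $2k\times2k$ matrices, whose probability of error is $O_\e(k^{-1/3+\e})$ for every $\e>0$.
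\end{theorem}

The behaviour changes at $n^{3/2}$ because at that point a die has nothing left to reveal.

\begin{theorem}\label{identification}
Let $A,B_1,\dots,B_m$ be independent random $n$-sided dice, and let $n\to\infty$. If $m/n^{3/2}\to\infty$, then with probability $1-o(1)$ no other die has the same results as $A$ against $B_1,\dots,B_m$. If $m/n^{3/2}\to0$, then every rule for guessing $A$ from $B_1,\dots,B_m$ and these results fails with probability $1-o(1)$.
\end{theorem}

The proofs go as follows. For the upper bounds on entropy, we show that a description of each die using about $D$ bits settles the result of a match except for a residual entropy of order $D^{-1/2}$. For the lower bounds, we show that two random dice have different results against a proportion at least $cD^{-1/2}$ of all opponents, apart from an exceptional event whose probability is exponentially small in $D$. Both statements concern matches that are unusually close. We study these by exchanging pairs of faces in a way that preserves their sum, which produces sums of independent signs. Using such exchanges at two different scales gives us control all the way down to a single unit of the margin of victory, which is what Theorem \ref{identification} requires.

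\subsection{Related work}
The function $g_A$ below, and the idea of looking at its second differences along quadruples, come from \cite{Pol}. The description of the two models by conditioned independent counts is from \cite{SS}, where switching arguments also play a central part. Other face distributions are studied in \cite{HMRZ}.

Bounding the information in a sample by comparing the mass of a small ball with its radius is a standard method in Bayesian statistics and learning theory: see \cite{HKS,HO}. The rule in Theorem \ref{prediction} is a variant of the matrix exponentiated gradient algorithms of \cite{HKSS,HPP}, and only its application to dice is new. Finally, Hatami and Norine \cite{HN} showed that the entropy of a sample from a $\{0,1\}$-valued graph limit, which is always subquadratic, can be arbitrarily close to quadratic. So the fact that the limit of the dice tournament is $\{0,1\}$-valued \cite{SS} does not in itself suggest any particular exponent.

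\section{A preliminary reduction}

From now on $c$ and $C$ may change from line to line, and they are absolute unless we say otherwise. We assume that $n$ is large in terms of any parameter that has been fixed. We write $|w|$ for the Euclidean norm of a vector and $\|X\|_p$ for the $L^p$ norm of a random variable.

We shall describe a die $A$ by its \emph{counts} $(a_1,\dots,a_n)$, where $a_j$ is the number of faces equal to $j$. (Likewise, $B$ has counts $b_j$ and $A'$ has counts $a_j'$.) The set of dice is then
\[\cD=\Bigl\{a\in\Z_{\geq0}^n:\sum_j(a_j-1)=\sum_jj(a_j-1)=0\Bigr\},\]
and it has at most $\binom{2n-1}n\leq4^n$ elements. Let $\nu_r=2^{-r-1}$ in the multiset model and $\nu_r=e^{-1}/r!$ in the balanced sequences model. In each case $\nu$ is a distribution on $\Z_{\geq0}$ with mean $1$ and entropy $h$. Let $\P_0$ be the measure under which the counts are independent with distribution $\nu$. Since $\P_0[a]$ is constant on $\cD$ in the first case, and proportional to $1/\prod a_j!$ in the second, a random die has distribution $\P_0[\,\cdot\mid\cD]$.

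The next lemma lets us ignore the conditioning at the cost of a constant factor, provided that we look at only half the counts. We call $I_1=\{1,\dots,\lfloor n/2\rfloor\}$ and $I_2=[n]\setminus I_1$ the two \emph{halves} of $[n]$.

\begin{lemma}\label{density}
\begin{enumerate}
\item $n^2\,\P_0[\cD]$ tends to a positive limit.
\item If an event $E$ depends only on the counts in one half, then $\P[E]\leq C\,\P_0[E]$.
\item If $E$ is the event that four given counts take given values in $\{0,1\}$, then $\P[E]=(1+o(1))\P_0[E]$, uniformly in the positions of the four counts.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(t)=\exp(2\pi it)$ and $\phi(t)=\sum_r\nu_re((r-1)t)$. Fix a real number $j_0$ and put $t_j=\xi+\beta(j-j_0)$. For any $S\subset[n]$, Fourier inversion gives
\begin{equation}\label{inversion}
\P_0[\cD\mid (a_j)_{j\in S}]=\int_{[-1/2,1/2]^2}\prod_{j\in S}e((a_j-1)t_j)\prod_{j\notin S}\phi(t_j)\,d\xi\,d\beta.
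\end{equation}
Since $|\phi(t)|^2\leq1-2\nu_0\nu_1(1-\cos2\pi t)$, we have $|\phi(t)|\leq\exp(-c(1-\cos2\pi t))$. Let $J$ be an interval of $m\geq2$ integers and take $j_0$ to be its midpoint. The average of $\cos2\pi t_j$ over $J$ is $\psi(\beta)\cos2\pi\xi$, where $\psi(\beta)=\sin(\pi m\beta)/(m\sin\pi\beta)$. We have $|\psi(\beta)|\leq1/2$ if $1/m\leq|\beta|\leq1/2$, and $0\leq\psi(\beta)\leq1-cm^2\beta^2$ if $|\beta|\leq1/m$. Therefore
\begin{equation}\label{decay}
\prod_{j\in J}|\phi(t_j)|\leq\exp\bigl(-cm\min(1,\xi^2+m^2\beta^2)\bigr),
\end{equation}
and the same bound holds up to a constant factor if four values of $j$ are omitted.

Take $J=[n]$ and substitute $\xi=sn^{-1/2}$ and $\beta=tn^{-3/2}$. If $S$ is empty, or consists of four positions with counts in $\{0,1\}$, then the integrand in \eqref{inversion} tends pointwise to $\exp(-2\pi^2v(s^2+t^2/12))$, where $v$ is the variance of $\nu$. By \eqref{decay}, the region $s^2+t^2>n$ makes an exponentially small contribution, and on the remaining region we may use dominated convergence. This proves (1), and by Bayes's formula it proves (3).

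If instead $S$ is one half and $J$ is the other, then \eqref{decay} shows that \eqref{inversion} is at most $Cn^{-2}$. Together with (1), this gives (2).
\end{proof}

By (1), an event that is exponentially unlikely in $n$ under $\P_0$ is also exponentially unlikely for a random die. Here are two consequences of (2).

\begin{corollary}\label{moments}
Let $A$ be a random die. Then $\|\sum_jw_j(a_j-1)\|_p\leq C_p|w|$ for every $w\in\R^n$ and $p\geq2$, where $C_p$ depends only on $p$. Also, $H(A)=hn+O(\sqrt n)$.
\end{corollary}

\begin{proof}
Under $\P_0$ the first statement follows from the Marcinkiewicz--Zygmund inequality. It transfers to a random die if we treat the two halves of the sum separately. In the same way, $\E|\sum_j(h+\log\nu_{a_j})|\leq C\sqrt n$. Since the probability of the die $a$ is $\prod_j\nu_{a_j}/\P_0[\cD]$, the second statement follows.
\end{proof}

\section{The margin of victory and a way of re-randomizing it}

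Following \cite{Pol}, we define
\[g_A(j)=\sum_{i<j}(a_i-1)+\tfrac12(a_j-1)\]
for $j\in[n]$, and we set $g_A(0)=0$. By Corollary \ref{moments}, a random die satisfies
\begin{equation}\label{increments}
\|g_A(j)-g_A(i)\|_p\leq C_p\sqrt{|j-i|}.
\end{equation}
The \emph{margin} is defined by
\[M(A,B)=\sum_jg_A(j)(b_j-1).\]
The two equations that define $\cD$ imply that
\[2M(A,B)=\sum_{i,j}\sgn(j-i)(a_i-1)(b_j-1)=\sum_{i,j}\sgn(j-i)a_ib_j.\]
Thus $M$ is antisymmetric, takes values in $\frac12\Z\cap[-n^2/2,n^2/2]$, and satisfies $R(A,B)=\sgn M(A,B)$.

A \emph{quadruple of step} $L$ is a subset of $[n]$ of the form $q=\{j,j+L,j+2L,j+3L\}$. For such a $q$, let
\[\Delta_q(A)=g_A(j)-g_A(j+L)-g_A(j+2L)+g_A(j+3L).\]
We say that $q$ is \emph{active} in $B$ if the counts of $B$ along $q$ are $(1,0,0,1)$ or $(0,1,1,0)$, and we give it the \emph{sign} $\e_q=1$ in the first case and $\e_q=-1$ in the second. Replacing one pattern by the other turns a die into another die with the same probability.

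Let $\cQ$ be a family of disjoint quadruples and let $B$ be a random die. Write $\cF_\cQ$ for the information consisting of which members of $\cQ$ are active and of all the counts of $B$ outside the active members. Given $\cF_\cQ$, the signs are independent and uniform, and for every fixed die $A$ we have
\begin{equation}\label{switch}
M(A,B)=M_\cQ(A,B)+\frac12\sum_{q\in\cQ\text{ active}}\e_q\Delta_q(A),
\end{equation}
where $M_\cQ(A,B)=\E[M(A,B)\mid\cF_\cQ]$.

To use this identity we need two simple facts. Let $\kappa=2\nu_0^2\nu_1^2$, and call $\cQ$ \emph{busy} if at least $\kappa|\cQ|/4$ of its members are active.

\begin{lemma}\label{busy}
Every family $\cQ$ of disjoint quadruples is busy with probability at least $\kappa/4$. If $|\cQ|\geq\eta n$ for a fixed $\eta>0$, then it is busy with probability at least $1-e^{-cn}$, where $c$ depends on $\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{density}(3), the expected proportion of active members is at least $\kappa/2$, which implies the first statement. Under $\P_0$ the members are active independently with probability $\kappa$, so the second follows from Chernoff's bound and Lemma \ref{density}(1).
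\end{proof}

\begin{lemma}\label{signs}
Let $K\geq1$ and $n/K\leq N\leq n$. Let $S=\sum_{i=1}^N\e_iw_i$, where the $\e_i$ are independent uniform signs and $0<\tau/K\leq|w_i|\leq K\tau$ for every $i$. Then, with constants depending only on $K$, every interval $J$ of length $|J|$ satisfies
\[\P[S\in J]\leq\frac{C(|J|+\tau)}{\tau\sqrt n},\]
and if $J\subset[-K\tau\sqrt n,K\tau\sqrt n]$ then also
\[\P[S\in J]\geq\frac{c|J|-C\tau}{\tau\sqrt n}.\]
\end{lemma}

\begin{proof}
The standard deviation of $S$ is of order $\tau\sqrt n$. By the Berry--Esseen theorem, $\P[S\in J]$ differs from the corresponding Gaussian probability by at most $C\sum|w_i|^3/(\sum w_i^2)^{3/2}\leq C/\sqrt n$.
\end{proof}

\section{A heuristic argument for Theorem \ref{schedule}}

Before going further, let us see where the exponent $2/3$ comes from. Nothing in this section will be used in the proofs.

The function $g_A$ resembles a random walk, so it has norm about $n$, and a typical margin is of order $n$ as well. Suppose that we record $g_A$ at every $L$th point, to the nearest multiple of $\sqrt L$. That takes about $n/L$ bits. It leaves an error of about $\sqrt L$ at each point, and therefore an error of about $\sqrt{nL}$ in each margin. So a proportion of about $\sqrt{L/n}$ of the matches are left in doubt. If the die plays $d$ matches and we spend a further bit on each doubtful one, then the total cost is
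\[n/L+d\sqrt{L/n}.\]
This is smallest when $n/L$ is about $d^{2/3}$. The optimal $L$ reaches $1$ when $d=n^{3/2}$, and after that we may as well write down the whole die.

There are three difficulties in making this rigorous. First, we do not know in advance exactly which matches are in doubt, and listing them would cost an extra logarithm. Secondly, we must show that no cleverer description exists. Thirdly, a Gaussian approximation to the margin with an error of order $n^{-1/2}$ is of no use for distinguishing two dice that differ in a few faces, since such dice may disagree against only about one opponent in $n$. The next section deals with the second and third difficulties, and the one after it deals with the first.

\section{Properties of the margin}

Let $1\leq L\leq n/10$. Cut the half $I_i$ into consecutive blocks of length $4L$, discarding any remainder, and partition each block into $L$ quadruples of step $L$. Call the resulting family $\cQ_i(L)$. The number of blocks is at least $n/(20L)$. We say that a quadruple $q$ of step $L$ is \emph{regular} for $A$ if
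\[\sqrt L/K_0\leq|\Delta_q(A)|\leq K_0\sqrt L,\]
where $K_0$ is an absolute constant that will be chosen in the next proof.

\begin{lemma}\label{regular}
There is an absolute constant $\gamma>0$ with the following property. Let $1\leq L\leq n/10$, let $i\in\{1,2\}$, and let $A$ and $A'$ be independent random dice. Then with probability at least $1-Ce^{-cn/L}$, there are at least $\gamma n$ quadruples $q\in\cQ_i(L)$ that are regular for $A$ and satisfy $\Delta_q(A)\Delta_q(A')\leq0$.
\end{lemma}

\begin{proof}
The event depends only on the counts in $I_i$, so by Lemma \ref{density}(2) we may choose both sequences of counts according to $\P_0$. Then $\Delta_q(A)$ is the difference between $g_A(j+3L)-g_A(j+2L)$ and $g_A(j+L)-g_A(j)$, which are independent and identically distributed. So it is symmetric, with variance of order $L$ and fourth moment $O(L^2)$. By the Paley--Zygmund and Chebyshev inequalities, we can choose $K_0$ so that $q$ is regular with probability at least $c$. Since $\Delta_q(A')$ is symmetric and independent of $A$, both conditions hold with probability at least $c/2$.

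The proportion of the quadruples in a block that satisfy both conditions depends only on the counts in that block. These proportions are therefore independent random variables in $[0,1]$ with means at least $c/2$, and the result follows from Hoeffding's inequality.
\end{proof}

\subsection{An upper bound for the probability of a close match}

\begin{lemma}\label{closeupper}
There is a function $\Lambda$ on $\cD$, with $\E\Lambda(A)^2\leq C$ for a random die $A$, for which the following holds. Let $A$ be any die, let $B$ be a random die, let $r\geq\sqrt n$, and let $E$ be an event that depends only on the counts of $B$ in one half. Then
\[\P\bigl[E\text{ and }|M(A,B)|\leq r\bigr]\leq C\Lambda(A)\frac rn\,\P[E]+e^{-cn}.\]
\end{lemma}

\begin{proof}
Let $L\leq n/10$ be maximal such that each of $\cQ_1(L)$ and $\cQ_2(L)$ has at least $\gamma n$ members that are regular for $A$, and set $\Lambda(A)=\sqrt{n/L}$. If there is no such $L$, set $\Lambda(A)=n$, in which case the inequality is trivial. Lemma \ref{regular}, applied with step $\lceil n/u\rceil$, gives $\P[\Lambda(A)^2>u]\leq Ce^{-cu}$ for $20\leq u\leq n$. Since $\Lambda\leq n$ always, it follows that $\E\Lambda(A)^2\leq C$.

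Now let $\cQ$ consist of the regular members of $\cQ_i(L)$, where $I_i$ is the half on which $E$ does not depend. Then $E$ is determined by $\cF_\cQ$, and $\cQ$ is busy except with probability $e^{-cn}$. When it is busy, \eqref{switch} and Lemma \ref{signs} give
\[\P\bigl[|M(A,B)|\leq r\bigm|\cF_\cQ\bigr]\leq C(r+\sqrt L)/\sqrt{nL}\leq C\Lambda(A)r/n.\qedhere\]
\end{proof}

\subsection{A lower bound for the probability of a close match}

Let $K\geq10$ be fixed. We call a die $A$ \emph{$K$-good} if $|g_A|\leq Kn$ and at least $\gamma n$ members of $\cQ_2(\lfloor n/K\rfloor)$ are regular for $A$. By \eqref{increments} and Lemma \ref{regular}, a random die is $K$-good with probability at least $1-C/K^2$.

The next lemma says that we can arrange a close match against a good die while keeping the signs of another family $\cQ$ in reserve.

\begin{lemma}\label{closelower}
For each $K\geq10$ and $\eta>0$ there are $c_1,C_1>0$ such that the following holds. Let $A$ be $K$-good and let $B$ be a random die. Let $\cQ$ be a family of disjoint quadruples whose union meets at most $\gamma n/2$ members of $\cQ_2(\lfloor n/K\rfloor)$. Let $E$ be an event of probability at least $\eta$ that depends only on which members of $\cQ$ are active in $B$. Then for $1\leq L\leq n$,
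\[\P\bigl[E\text{ and }|M_\cQ(A,B)|\leq C_1\sqrt{nL}\,\bigr]\geq c_1\sqrt{L/n}.\]
\end{lemma}

\begin{proof}
In this proof the constants depend on $K$ and $\eta$. Let $\cG$ consist of the regular members of $\cQ_2(\lfloor n/K\rfloor)$ that meet no member of $\cQ$, so that $|\cG|\geq\gamma n/2$. Then
\[M_\cQ(A,B)=M_{\cQ\cup\cG}(A,B)+\frac12\sum_{q\in\cG\text{ active}}\e_q\Delta_q(A).\]
By Jensen's inequality and Corollary \ref{moments}, $\E M_{\cQ\cup\cG}(A,B)^2\leq\E M(A,B)^2\leq Cn^2$. So with probability at least $\eta/2$, the event $E$ holds, $\cG$ is busy, and $|M_{\cQ\cup\cG}(A,B)|\leq Cn$. Condition on a value of $\cF_{\cQ\cup\cG}$ for which these three things happen. By Lemma \ref{signs} with $\tau=\sqrt n$, for $t\leq n$ we have $|M_\cQ(A,B)|\leq t$ with probability at least $(ct-C\sqrt n)/n$. The result follows on taking $t=\min(C_1\sqrt{nL},n)$ with $C_1$ large.
\end{proof}

\subsection{Telling two random dice apart}

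Given dice $A$ and $A'$, let $\theta(A,A')$ be the probability that $R(A,B)\ne R(A',B)$ for a random die $B$. We shall use Harris's inequality \cite{Har}, which states that if two events are both increasing in a collection of independent signs, then the probability of their intersection is at least the product of their probabilities.

\begin{lemma}\label{separation}
For each $K\geq10$ there is $c_K>0$ such that if $A$ and $A'$ are independent random dice and $1\leq L\leq n/10$, then
\[\P\bigl[A\text{ is $K$-good and }\theta(A,A')<c_K\sqrt{L/n}\,\bigr]\leq Ce^{-cn/L}.\]
\end{lemma}

\begin{proof}
Fix $A$ and $A'$ such that $A$ is $K$-good and the conclusion of Lemma \ref{regular} holds with $i=1$, and let $\cQ$ be the family that it provides. It is enough to prove that $\theta(A,A')\geq c_K\sqrt{L/n}$.

By Lemmas \ref{busy} and \ref{closelower}, with probability at least $c_1\sqrt{L/n}$ the family $\cQ$ is busy and $|M_\cQ(A,B)|\leq C_1\sqrt{nL}$. Condition on such a value of $\cF_\cQ$, and put $\zeta_q=-\e_q\sgn\Delta_q(A)$. These are independent uniform signs. Since $\Delta_q(A)\Delta_q(A')\leq0$, identity \eqref{switch} becomes
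\[M(A,B)=M_\cQ(A,B)-S,\qquad M(A',B)=M_\cQ(A',B)+S',\]
where $S=\frac12\sum\zeta_q|\Delta_q(A)|$ and $S'=\frac12\sum\zeta_q|\Delta_q(A')|$, the sums being over active $q$.

Suppose that $M_\cQ(A',B)\geq0$. (The other case is the same with all signs reversed.) By Lemma \ref{signs} with $\tau=\sqrt L$, the event $S>C_1\sqrt{nL}$ has probability bounded below in terms of $K$. The event $S'\geq0$ has probability at least $1/2$. Both events are increasing in the $\zeta_q$, so by Harris's inequality the probability that both occur is bounded below in terms of $K$. When they do, $M(A,B)<0\leq M(A',B)$.
\end{proof}

\subsection{Telling a random die apart from every other die}

For Theorem \ref{identification} we need a lower bound for $\theta(A,A')$ that holds for all $A'\ne A$. For $1\leq j\leq n-3$, let
\[\delta_j(A)=a_{j+2}+a_{j+3}-a_j-a_{j+1}.\]
This is $2\Delta_q(A)$ for $q=\{j,j+1,j+2,j+3\}$. It is also $s_{j+2}-s_j$, where $s_j=a_j+a_{j+1}$. Note that every die satisfies $\sum_js_j\leq2n$ and $\sum_j|\delta_j|\leq4n$.

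Cut $[n]$ into consecutive \emph{windows} of length $w$, discarding any remainder. Call a window \emph{full} if it contains three consecutive counts equal to zero and $\sum s_j\geq3w/2$, the sum being over those $j$ for which $j$ and $j+1$ are both in the window. We fix $w$ to be an absolute constant so large that a window is full with $\P_0$-probability at least $0.99$. Call $A$ \emph{generic} if
\begin{enumerate}
\item[(a)] $\sum_j\delta_j(A)^2\leq C_0n$,
\item[(b)] $\delta_j(A)=1$ for at least $c_0n$ values of $j$, and
\item[(c)] at least $0.9n/w$ windows are full.
\end{enumerate}
For suitable absolute constants $C_0$ and $c_0$, a random die is generic with probability $1-o(1)$. Indeed, (b) and (c) fail with exponentially small probability under $\P_0$. For (a), we use the bound $\sum\delta_j^2\leq16\sum a_j^2$ and apply the law of large numbers and Lemma \ref{density}(2) to each half.

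For an integer $\lambda$, let $r_\lambda(A,A')$ be the number of $j$ such that $\delta_j(A')\ne\lambda\delta_j(A)$.

\begin{lemma}\label{multiples}
Let $A$ be generic and let $A'\ne A$ be any die. Then $r_1(A,A')\geq1$, and $r_\lambda(A,A')\geq0.1n/w$ for every $\lambda\geq2$.
\end{lemma}

\begin{proof}
Suppose that $r_1=0$. Then $y=a'-a$ satisfies a linear recurrence with characteristic polynomial $(t+1)^2(t-1)$, so it is an affine function on each parity class of $[n]$. We have $y_j\geq0$ whenever $a_j=0$. By (c), this happens for $j$ of both parities in the first third of $[n]$, and also in the last third. Hence the average of $y$ over each class, which is the value of the affine function at the midpoint of the class, is non-negative. As $\sum y_j=0$, both averages are zero. An affine function that vanishes at a point and is non-negative somewhere on each side of it is zero, so $A'=A$, a contradiction.

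Now suppose that $\lambda\geq2$ and $r_\lambda<0.1n/w$. Then in at least $0.8n/w$ full windows we have $\delta_j(A')=\lambda\delta_j(A)$ for every $j$. In such a window, $s_j'-\lambda s_j$ depends only on the parity of $j$. It is non-negative, because $s_j=0$ for two consecutive values of $j$. Therefore $\sum_js_j'\geq(0.8n/w)\cdot3w>2n$, which is impossible.
\end{proof}

\begin{lemma}\label{exact}
Let $K\geq10$, let $A$ be $K$-good and generic, and let $A'\ne A$ be any die. Then $\theta(A,A')\geq c\sqrt{r_1(A,A')}/n$, where $c>0$ depends only on $K$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $K$. Write $\delta_j$ and $\delta_j'$ for $\delta_j(A)$ and $\delta_j(A')$. At most $c_0n/2$ of the $\delta'_j$ have modulus greater than $8/c_0$. So by (b) and the pigeonhole principle, there is an integer $\lambda$ with $|\lambda|\leq8/c_0$ such that $(\delta_j,\delta_j')=(1,\lambda)$ for at least $cn$ values of $j$. Let $t=r_\lambda(A,A')$ if $\lambda\geq1$, and let $t=0$ otherwise.

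A quadruple of step $1$ meets at most six others. So if $\eta>0$ is a small enough constant, we can greedily choose a family $\cW$ of $\lceil\eta t\rceil$ quadruples of step $1$ with $\delta_j'\ne\lambda\delta_j$, and then a family $\cU$ of $\lceil\eta n\rceil$ quadruples of step $1$ with $(\delta_j,\delta_j')=(1,\lambda)$, all of them disjoint. We also take $\eta$ small enough for Lemma \ref{closelower} to apply to $\cQ=\cU\cup\cW$. We now reveal a random die $B$ in three stages.

First we reveal $\cF_\cQ$. By Lemma \ref{busy}, $\cU$ and $\cW$ are both busy with probability at least $\kappa/8$. So by Lemma \ref{closelower} with $L=1$, with probability at least $cn^{-1/2}$ they are both busy and $|M_\cQ(A,B)|\leq C\sqrt n$. Suppose that this happens.

Next we reveal the signs in $\cW$. These determine
\[W=M(A',B)-\lambda M(A,B),\]
since the contributions from $\cU$ cancel. We claim that with probability at least $1/16$, we have $|W|\geq c\sqrt t$ and the contribution of $\cW$ to $M(A,B)$ has modulus at most $C\sqrt n$. This is trivial if $t=0$. Otherwise, the signs contribute $\frac14\sum\e_q(\delta_j'-\lambda\delta_j)$ to $W$, and this is a symmetric random variable with variance at least $ct$. By the Paley--Zygmund inequality, it is at least half its standard deviation with probability at least $3/32$, and the same is true of its negative. So whatever the rest of $W$ is, $|W|\geq c\sqrt t$ with probability at least $3/32$. The contribution to $M(A,B)$ is $\frac14\sum\e_q\delta_j$, which by (a) and Chebyshev's inequality has modulus at most $C\sqrt n$ except with probability $1/32$. This proves the claim, and we suppose that both events happen.

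Finally we reveal the signs in $\cU$. At this stage $M(A,B)$ is a fixed number of modulus at most $C\sqrt n$, plus a quarter of a sum of between $cn$ and $n$ independent signs. As it always lies in $\frac12\Z$, Stirling's formula shows that it takes each value in $\frac12\Z\cap[-\sqrt n,\sqrt n]$ with probability at least $cn^{-1/2}$. By symmetry we may assume that $W\leq0$.

If $\lambda\leq0$, then $M(A',B)=\lambda M(A,B)+W\leq0$ whenever $M(A,B)>0$. So the results differ with probability at least $c$ at this stage, and $\theta(A,A')\geq cn^{-1/2}$, which is enough since $r_1\leq n$.

If $\lambda\geq1$, then $t\geq1$ by Lemma \ref{multiples}, and $M(A',B)<0\leq M(A,B)$ whenever $0\leq M(A,B)<|W|/\lambda$. At least $c\sqrt t$ elements of $\frac12\Z\cap[0,\sqrt n]$ lie in this range, so $\theta(A,A')\geq c\sqrt t/n$. This too is enough, since $t=r_1$ if $\lambda=1$, while $t\geq cn$ if $\lambda\geq2$, by Lemma \ref{multiples}.
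\end{proof}

\section{A short description of a die}

For $1\leq L\leq n$, define the \emph{sketch} $Z_L(A)$ to be the sequence of integers
\[z_i=\bigl\lfloor g_A(iL)/\sqrt L\bigr\rfloor-\bigl\lfloor g_A((i-1)L)/\sqrt L\bigr\rfloor\qquad(1\leq i\leq n/L).\]
It is convenient to set $Z_0(A)=A$. For $L\geq1$, let $\ell(z)=\sum_i(\log3+|z_i|\log2)$, so that $e^{-\ell(z)}$ is a probability distribution on integer sequences of the given length. By \eqref{increments}, each $z_i$ has bounded second moment when $A$ is random. Therefore
\begin{equation}\label{code}
H(Z_L(A))\leq\E\,\ell(Z_L(A))\leq\|\ell(Z_L(A))\|_2\leq Cn/L.
\end{equation}

The next lemma says that the sketches of two dice almost determine their result. We avoid the loss of a logarithm by sorting matches according to how close they are predicted to be.

\begin{lemma}\label{residual}
Let $A$ and $B$ be independent random dice and let $0\leq L,L'\leq n$. Then
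\[H\bigl(R(A,B)\bigm|Z_L(A),Z_{L'}(B)\bigr)\leq C\sqrt{\max(L,L')/n}.\]
\end{lemma}

\begin{proof}
We may assume that $L$ and $L'$ are not both zero. Let $s=\sqrt{n\max(L,L')}$, which is then at least $\sqrt n$. Let $\hat A$ be a conditionally independent copy of $A$ given $Z_L(A)$, and define $\hat B$ in the same way from $Z_{L'}(B)$. The pairs $(A,\hat A)$ and $(B,\hat B)$ are independent, and each of them is exchangeable.

Let $w=g_A-g_{\hat A}$. If $L=0$ then $w=0$. Otherwise $|w_j|\leq\sqrt L$ whenever $j$ is a multiple of $L$, and so $\|w_j\|_8\leq C\sqrt L$ for every $j$, by \eqref{increments}. In both cases Minkowski's inequality gives $\E|w|^8\leq Cs^8$.

We claim that for $r\geq s$,
\begin{equation}\label{joint}
\P\bigl[|M(A,B)|\leq4r\text{ and }|M(A,B)-M(\hat A,B)|\geq r/2\bigr]\leq C\,\frac rn\Bigl(\frac sr\Bigr)^4+2e^{-cn}.
\end{equation}
To see this, fix $A$ and $\hat A$. The second event implies that $|\sum_{j\in I_i}w_j(b_j-1)|\geq r/4$ for $i=1$ or $i=2$. Each of these two events depends on only one half of $B$, and has probability at most $C|w|^4/r^4$ by Corollary \ref{moments}. We apply Lemma \ref{closeupper} to each of them and then average over $A$ and $\hat A$. Since $\E\Lambda(A)|w|^4\leq Cs^4$ by the Cauchy--Schwarz inequality, this proves the claim. The same estimate holds with the roles of the two pairs interchanged.

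Let $\hat M=M(\hat A,\hat B)$. Given the sketches, $\hat M$ is independent of $R(A,B)$, so the entropy that we wish to bound is at most $H(R(A,B)\mid\hat M)$. Let $E_0$ be the event $|\hat M|<s$, and for $t\geq1$ let $E_t$ be the event $2^{t-1}s\leq|\hat M|<2^ts$. Only $O(\log n)$ of these events are non-empty. Put $\alpha_t=\P[E_t]$ and
\[\beta_t=\P[E_t\text{ and }R(A,B)\ne\sgn\hat M].\]
By Lemma \ref{closeupper}, $\alpha_t\leq C2^ts/n$.

To bound $\beta_t$ for $t\geq1$, put $r=2^{t-1}s$. On the event in question we have $|\hat M|\leq2r$ and $|\hat M-M(A,B)|\geq r$. So either $|\hat M-M(A,\hat B)|\geq r/2$, or else $|M(A,\hat B)|\leq4r$ and $|M(A,\hat B)-M(A,B)|\geq r/2$. By exchangeability, \eqref{joint} applies to both possibilities, and therefore $\beta_t\leq C2^{-3t}s/n+4e^{-cn}$.

By Fano's inequality, a random variable with three values that can be guessed with probability of error $p$ has conditional entropy at most $C\sqrt p$. Applying this on each $E_t$ with $t\geq1$, we obtain
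\[H(R(A,B)\mid\hat M)\leq\alpha_0\log3+C\sum_{t\geq1}\sqrt{\alpha_t\beta_t}\leq\frac{Cs}n\sum_{t\geq0}2^{-t}+Ce^{-cn}\log n\leq\frac{Cs}n.\qedhere\]
\end{proof}

\section{The main theorems}

For a positive integer $d$, let $L(d)=\lfloor n/d^{2/3}\rfloor$. Treating the cases $L(d)\geq1$ and $L(d)=0$ separately, and using \eqref{code} and the bound $|\cD|\leq4^n$, we find that
\begin{equation}\label{balance}
H(Z_{L(d)}(A))\leq Cf(d)\qquad\text{and}\qquad d\sqrt{L(d)/n}\leq f(d).
\end{equation}
Except in the proof of Theorem \ref{identification}, ``good'' will mean $K$-good, where $K$ is an absolute constant for which a random die is $K$-good with probability at least $7/8$.

We begin with the case of a single die $A$ that plays against known opponents. Let $Y=(B_1,\dots,B_m)$ be a sequence of independent random dice, independent of $A$, and let $\sigma(A)=(R(A,B_1),\dots,R(A,B_m))$. Let $\rho(A,Y)$ be the probability that a further random die $A'$ satisfies $\sigma(A')=\sigma(A)$.

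\begin{lemma}\label{row}
For every $m\geq1$ we have $cf(m)\leq H(\sigma(A)\mid Y)\leq Cf(m)$. Moreover,
\begin{equation}\label{mass}
\P\bigl[A\text{ is good and }\rho(A,Y)>e^{-cf(m)}\bigr]\leq Ce^{-cf(m)}.
\end{equation}
\end{lemma}

\begin{proof}
For the upper bound, reveal $Z_{L(m)}(A)$, apply Lemma \ref{residual} with $L'=0$ to each of the $m$ results, and use \eqref{balance}.

In proving \eqref{mass} we may assume that $m\geq100$. Let $L=\lceil n/m^{2/3}\rceil$. Then $L\leq n/10$, $n/L\geq f(m)/2$ and $m\sqrt{L/n}\geq f(m)$. By Lemma \ref{separation},
\[\E\bigl[\mathbf 1_{A\text{ good}}\,\rho(A,Y)\bigr]=\E\bigl[\mathbf 1_{A\text{ good}}(1-\theta(A,A'))^m\bigr]\leq Ce^{-cn/L}+e^{-cm\sqrt{L/n}}\leq Ce^{-cf(m)},\]
and \eqref{mass} follows by Markov's inequality.

Since $H(\sigma(A)\mid Y)=\E\log(1/\rho(A,Y))$, this proves the lower bound when $m$ exceeds some absolute constant. For smaller $m$, we use the fact that a distribution $(p_r)$ has entropy at least $\sum p_r(1-p_r)$. This gives
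\[H(\sigma(A)\mid Y)\geq H(R(A,B_1)\mid B_1)\geq\E\,\theta(A,A').\]
The right-hand side is at least $c$, by Lemma \ref{separation} with $L$ a sufficiently small constant multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schedule}]
We may discard isolated vertices. If we first reveal the sketch $Z_{L(d_v)}(A_v)$ of every die and then the results, then Lemma \ref{residual} gives
\[H(R_G)\leq\sum_vH\bigl(Z_{L(d_v)}(A_v)\bigr)+C\sum_{uv\in E(G)}\Bigl(\sqrt{L(d_u)/n}+\sqrt{L(d_v)/n}\Bigr).\]
By \eqref{balance}, this is at most $C\sum_vf(d_v)$.

For the lower bound, order the vertices and let $m_v$ be the number of neighbours of $v$ that come before it. Reveal the results vertex by vertex, taking at $v$ the matches against its earlier neighbours. The results already revealed are determined by the earlier dice. So by the chain rule and Lemma \ref{row}, $H(R_G)\geq c\sum_vf(m_v)$. If the order is random, then $m_v$ is uniform on $\{0,\dots,d_v\}$, and hence $\E f(m_v)\geq f(d_v)/4$. It remains to choose an order that does at least as well as the average.
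\end{proof}

We shall need the following general form of Fano's inequality, which is obtained by applying the data-processing inequality for relative entropy to the indicator function of a set. Let $X$ and $X'$ be finite random variables with mutual information $I(X;X')$, and let $F$ be a set of pairs that has probability at most $p$ under the product of their distributions. Then
\begin{equation}\label{fano}
\P[(X,X')\in F]\,\log(1/p)\leq I(X;X')+\log2.
\end{equation}
If $X'$ is generated from $Y$ and $\sigma(A)$ and independent randomness, then by Lemma \ref{row},
\begin{equation}\label{information}
I(A;X')\leq I\bigl(A;(Y,\sigma(A))\bigr)=H(\sigma(A)\mid Y)\leq Cm^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{identification}]
Suppose first that $m/n^{3/2}\to\infty$. Fix $K$, and fix a die $A$ that is $K$-good and generic. A die $A'$ is determined by its first three counts and the numbers $\delta_j(A')$, and $\sum_j|\delta_j(A')|\leq4n$. So the number of dice $A'$ with $r_1(A,A')=r$ is at most
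\[(n+1)^3\binom nr2^r\binom{4n+r}r\leq(n+1)^3(Cn/r)^{2r}\leq(n+1)^3e^{C\sqrt{rn}}.\]
By Lemmas \ref{multiples} and \ref{exact}, the probability that some $A'\ne A$ has $\sigma(A')=\sigma(A)$ is therefore at most
\[(n+1)^3\sum_{r=1}^n\exp\bigl(C\sqrt{rn}-cm\sqrt r/n\bigr)=o(1),\]
where $c$ depends on $K$. A random die is $K$-good and generic with probability at least $1-C/K^2-o(1)$, and $K$ was arbitrary, so the first statement follows.

Now suppose that $m/n^{3/2}\to0$. Since $\nu_r\leq1/2$ for every $r$, no die has probability greater than $Cn^22^{-n}$. Let $X'$ be any guess for $A$, and apply \eqref{fano} with $F$ equal to the diagonal. By \eqref{information}, the guess is correct with probability at most $C(m^{2/3}+1)/n=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tournament}]
For the first statement it is enough to prove that some set of at most $e^{Ckf(k)}$ tables contains $T_k$ with probability $1-o(1)$, and that every set of at most $e^{ckf(k)}$ tables contains it with probability $o(1)$.

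If $k>n^{3/2}$, then the first of these assertions is trivial, since there are at most $4^{nk}$ tables. Otherwise, let $Z_i=Z_{L(k)}(A_i)$, and let $p_{ij}$ be the conditional probability, given $Z_i$ and $Z_j$, of the result that occurs between $A_i$ and $A_j$. Consider
\[\Phi=\sum_i\ell(Z_i)+\sum_{i<j}\log(1/p_{ij}).\]
This is a function of the sketches and the results, and the sum of $e^{-\Phi}$ over all their possible values is at most $1$. So at most $e^u$ tables are compatible with the inequality $\Phi\leq u$. By \eqref{code} and Lemma \ref{residual}, $\E\Phi\leq Ck^{5/3}$. The first sum has variance $O(k^{7/3})$, by \eqref{code}. The second has variance $O(k^3)$, since its terms have bounded second moments and terms with disjoint pairs of indices are independent. By Chebyshev's inequality, $\Phi\leq2Ck^{5/3}$ with probability $1-o(1)$, as required.

For the second assertion, let $Y$ consist of the first $m=\lfloor k/2\rfloor$ dice. Given $Y$, the probability of the table that occurs is at most $\prod_{i>m}\rho(A_i,Y)$. With probability $1-o(1)$, at least half of the dice $A_i$ with $i>m$ are good. By \eqref{mass} and Markov's inequality, with probability $1-o(1)$ all but $o(k)$ of the good ones satisfy $\rho(A_i,Y)\leq e^{-cf(m)}$. When both of these things happen, the product is at most $e^{-c'kf(k)}$ for an absolute constant $c'>0$. It follows that $\P[T_k\in\cS]\leq o(1)+|\cS|e^{-c'kf(k)}$ for every set $\cS$ of tables, which proves the assertion.

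Finally, suppose that $k/n^{3/2}\to\infty$, and choose $m=o(k)$ with $m/n^{3/2}\to\infty$. By Theorem \ref{identification} and Fano's inequality, $H(A\mid Y,\sigma(A))=o(n)$. Hence
\[kH(A)\geq H(T_k)\geq(k-m)H(\sigma(A)\mid Y)=(k-m)(H(A)-o(n)),\]
and Corollary \ref{moments} completes the proof.
\end{proof}

The exponent $5/3$ is not caused by a shortage of possible tables. Let $x=(1,-1,-1,1,0)$ and $y=(0,1,-1,-1,1)$, suppose that $k\leq n/5$, and cut $[n]$ into windows of length $5$. Let the counts of $A_j$ be $1+x$ in the $j$th window, $1\pm y$ in each earlier window, and $1$ elsewhere. These are dice, and for $i<j$ we have $M(A_i,A_j)=\pm3/2$, with the sign that was chosen for $A_j$ in the $i$th window. So all $2^{\binom k2}$ tournaments can occur.

\begin{proof}[Proof of Theorem \ref{prediction}]
The error probability of the best guess for a random variable is at most its conditional entropy. By the chain rule and symmetry, the conditional entropy of $R(A_1,A_2)$ given all the other results is at most $H(T_k)/\binom k2$. By Theorem \ref{schedule}, this is at most $Ck^{-1/3}$.

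For the lower bound, let $Y=(A_3,\dots,A_k)$ and allow the guess to depend on $A_2$, $Y$ and $\sigma(A_1)$, which together determine all the other results. Let $p$ be its probability of error. Let $A'$ be a fresh sample from the conditional distribution of $A_1$ given $Y$ and $\sigma(A_1)$. Then the guess differs from $R(A',A_2)$ with probability $p$ as well. Since $A_2$ is independent of $(A_1,A')$, it follows that $\E\,\theta(A_1,A')\leq2p$.

Let $K'$ be a large absolute constant and let $L=\lfloor n/(K'k^{2/3})\rfloor$, which is at least $1$ provided that $k\leq(n/K')^{3/2}$. Let $F$ be the set of pairs $(A,A')$ such that $A$ is good and $\theta(A,A')<c_K\sqrt{L/n}$. By Lemma \ref{separation}, two independent dice belong to $F$ with probability at most $C\exp(-cK'k^{2/3})$. If $K'$ is large enough, then \eqref{fano} and \eqref{information} imply that $\P[(A_1,A')\in F]\leq1/4$. Since $A_1$ is good with probability at least $7/8$, we deduce that
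\[2p\geq\tfrac58\,c_K\sqrt{L/n}\geq ck^{-1/3}.\]

It remains to give the explicit rule. We first describe a procedure that goes through all the matches in a fixed order, guessing each result before it is revealed. Let $\mathbf e_1,\dots,\mathbf e_{2k}$ be the standard basis of $\R^{2k}$, and for $i<j$ let $X_{ij}=\mathbf e_i\mathbf e_{k+j}^T+\mathbf e_{k+j}\mathbf e_i^T$. Put $\eta=k^{-1/3}/2$ and start with the matrix $S=0$. Guess that $R(A_i,A_j)$ is $1$ if $\tr(e^SX_{ij})\geq0$, and $-1$ otherwise. If the guess is wrong and the true result $y$ is non-zero, replace $S$ by $S+\eta yX_{ij}-\eta^2X_{ij}^2$.

We have $e^{t-t^2}\leq1+t$ for $|t|\leq1/2$. By this and the Golden--Thompson inequality $\tr e^{P+Q}\leq\tr(e^Pe^Q)$ for symmetric matrices, an update increases $\tr e^S$ by at most $\eta y\tr(e^SX_{ij})$, which is non-positive. So every eigenvalue of $S$ is always at most $\log2k$.

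Suppose that there are vectors $u_1,\dots,u_k,v_1,\dots,v_k$, each with squared norm at most $\beta$, such that $M(A_i,A_j)=\langle u_i,v_j\rangle$ whenever $i<j$. Let $U$ be their Gram matrix. Then $\tr(US)\leq2k\beta\log2k$ at all times, while an update at the pair $(i,j)$ adds at least $2\eta(|M(A_i,A_j)|-\eta\beta)$ to $\tr(US)$. Let $N$ be the number of pairs with $|M(A_i,A_j)|\leq2\eta\beta$. An update at one of these pairs subtracts at most $2\eta^2\beta$, and a wrong guess at any other pair adds at least $2\eta^2\beta$. Therefore the number of wrong guesses is at most
\begin{equation}\label{mistakes}
2N+\eta^{-2}k\log2k.
\end{equation}

We now construct such vectors. Partition $[n]$ by repeatedly halving intervals as evenly as possible, leaving singletons alone. Let $\Pi_l$ be the orthogonal projection onto the vectors that are constant on each interval obtained after $l$ rounds, and let $J=\lceil\log_2k\rceil$. Write $g_i$ for $g_{A_i}$, and $x_j$ for the vector obtained by subtracting $1$ from each count of $A_j$. By \eqref{increments} and Corollary \ref{moments}, for each $p\geq2$ we have
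\[\bigl\||g_i-\Pi_lg_i|^2\bigr\|_p\leq C_pn^22^{-l}\qquad\text{and}\qquad\bigl\||\Pi_lx_j|^2\bigr\|_p\leq C_p2^l.\]
Since $\Pi_0x_j=0$,
\[M(A_i,A_j)=\sum_{l=1}^J\bigl\langle(\Pi_l-\Pi_{l-1})g_i,\Pi_lx_j\bigr\rangle+w_{ij},\qquad\text{where }w_{ij}=\langle g_i-\Pi_Jg_i,x_j\rangle.\]
For $i\ne j$, Corollary \ref{moments} gives $\|w_{ij}^2\|_p\leq C_pn^2/k$, and we redefine $w_{ii}$ to be zero. Let $u_i$ be the concatenation of the $J$ vectors $(2^l/n)^{1/2}(\Pi_l-\Pi_{l-1})g_i$ and the vector $n^{-1/2}(w_{i1},\dots,w_{ik})$. Let $v_j$ be the concatenation of the $J$ vectors $(n/2^l)^{1/2}\Pi_lx_j$ and $n^{1/2}$ times the $j$th basis vector of $\R^k$. These have the right inner products, and $|u_i|^2$ and $|v_j|^2$ have $L^p$ norm at most $C_pn\log k$.

Taking $p$ large, we see that we may take $\beta=nk^\e$ except with probability $O_\e(1/k)$. Since $k\leq n^{3/2}$, we have $2\eta\beta\geq\sqrt n$, so Lemma \ref{closeupper} gives $\E N\leq Ck^{5/3+\e}$. By \eqref{mistakes}, the expected proportion of wrong guesses is $O_\e(k^{-1/3+\e})$.

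To guess $R(A_1,A_2)$, choose a pair $i<j$ uniformly at random, relabel the dice so that $A_1$ and $A_2$ become the $i$th and $j$th, and run the procedure until it makes its guess for that pair. As the dice are independent and identically distributed, the probability of error is the expected proportion just estimated.
\end{proof}

We end with two questions that our arguments do not settle. The first is whether $H(T_k)/k^{5/3}$ tends to a limit when $k\to\infty$ with $k=o(n^{3/2})$, and if so what the limit is. The second concerns Theorem \ref{identification}, which implies that when $k/n^{3/2}\to\infty$ almost all the dice can be recovered from $T_k$ once the faces of a vanishing proportion of them are disclosed. We do not know whether they can be recovered from $T_k$ alone.

\end{document}
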